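# The character table determines the number of generators up to a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that if two finite groups have the same character table, then their minimal numbers of generators differ by at most 19. They need not be equal: for every $d\ge2$ there is a group generated by $d$ elements whose table is also that of a group requiring $d+1$. As a consequence, the fusion rules of a profinite group decide whether it is finitely generated.

## 1. Introduction

For a finite group $G$ let $d(G)$ be the least cardinality of a generating set. Two finite groups have *the same character table* if there are bijections between their conjugacy classes and between their irreducible complex characters that preserve all character values.

Brauer [Br] asked which properties of a group can be read from its table. The lattice of normal subgroups can be, and so can the chief factors [KLST], whereas the derived length cannot [M]. Garrison [Ga] showed that the Frattini subgroup can be located in the table of a solvable group, but not in general. Several classes of 2-generated Sylow subgroups are recognised from the table in [MS, NS].

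The question considered here is whether the table determines $d(G)$. For solvable groups it does, as one can deduce from the formula of Gaschütz [Gs]. Beyond this case there are two difficulties. First, $d(G)$ depends on which abelian chief factors are complemented, and it is well known that the split and nonsplit extensions of $2^3$ by $\mathrm{GL}_3(2)$ have the same table. Second, $d(G)$ depends on the number of nonabelian chief factors on which $G$ has the same outer action, and the lattice of normal subgroups does not record this.

We show that the answer is negative, but that the error is bounded by an absolute constant. The bound depends on the classification of the finite simple groups through the results quoted in §2.

## 2. Generators

**Theorem.** (a) *If the finite groups $G$ and $H$ have the same character table, then*
$$|d(G)-d(H)|\le19 .$$

(b) *For each $d\ge2$ there are groups $G$ and $H$ of order $168\cdot8^{3d-3}$, with the same character table, such that $d(G)=d+1$ and $d(H)=d$.*

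The best constant in (a) thus lies between 1 and 19. Its value is not determined here.

Recall that an identification of the tables of $G$ and $H$ preserves class sizes and class multiplication coefficients. It gives an isomorphism $N\mapsto N^*$ between the lattices of normal subgroups, with $|N|=|N^*|$. It also induces an identification of the tables of $G/N$ and $H/N^*$, compatible with the projection of classes.

Let $L$ be a finite group with a unique minimal normal subgroup $A$. Its *crown-based powers* are the groups
$$L_k=\{(l_1,\dots,l_k)\in L^k:\ l_1\equiv\dots\equiv l_k \bmod A\}.$$
The proof uses the following known results. Logarithms are to the base 2.

**(A)** [DL] If $G$ is noncyclic and $d(G/N)<d(G)$ for every normal subgroup $N\ne1$, then $G\cong L_k$ for some $L$ and $k$. Here $A$ is complemented in $L$ if it is abelian.

**(B)** [AG, DL] Let $V$ be a faithful irreducible $\mathbb F_pQ$-module, with $Q\neq1$. Let $r$ and $h$ be the dimensions of $V$ and $H^1(Q,V)$ over $\operatorname{End}_Q(V)$. Then for $k\ge1$
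$$d(V^k\rtimes Q)=\max\{d(Q),\ 1+\lceil (k+h)/r\rceil\}.$$

**(C)** For such a module, $\dim H^1(Q,V)\le\frac12\dim V$ [GH] and $\dim H^2(Q,V)\le\frac{37}2\dim V$ [GKKL].

**(D)** Suppose that $A$ is nonabelian. Then $d(L)=\max\{2,d(L/A)\}$ [LM]. Let $e\ge d(L)$, and let $\Gamma$ be the group of automorphisms of $L$ that act trivially on $L/A$. Let $P$ be the probability that $e$ elements generate $L$, given that they generate $L/A$. Then $d(L_k)\le e$ if and only if
$$k\le P|A|^e/|\Gamma|$$
[DL]. Moreover $P\ge\frac12$ [DeL].

**(E)** A nonabelian finite simple group $S$ satisfies $|\operatorname{Out}S|\le\log|S|$ (see [GMP]). There are at most two simple groups of any given order [KLST]. Every subgroup of $\operatorname{Sym}(m)$ can be generated by fewer than $m$ elements [J].

## 3. The bound

Let $d=d(G)$ and $e=d(H)$. By symmetry it suffices to prove that $d\le e+19$, and we may suppose that $d\ge21$. Choose $N$ maximal among the normal subgroups with $d(G/N)=d$, and replace $G,H$ by $G/N,H/N^*$. This does not increase $e$. By (A) we may therefore assume that $G=L_k$, and that every proper quotient of $G$ is generated by $d-1$ elements.

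Steps (i)–(iii) treat the case where $A$ is abelian, and steps (iv)–(viii) the case where it is not.

(i) Suppose that $A$ is an abelian $p$-group. Then $G=V^k\rtimes Q$, where $V=A$ is a faithful irreducible $Q$-module. If $Q=1$, then $G$ is abelian and $H\cong G$. Let $Q\ne1$. Since $d(Q)<d$, (B) and (C) give
$$d=1+\Bigl\lceil\frac{k+h}r\Bigr\rceil<\frac kr+\frac52. \tag{1}$$
In particular $k\ge2$.

Let $V_1,\dots,V_k$ be the coordinate subgroups of $V^k$, and put $W_i=V_i^*$ and $W=(V^k)^*$. Each $W_i$ is a minimal normal subgroup of order $|V|$, hence elementary abelian. Comparison of orders gives $W=W_1\times\dots\times W_k$.

For $i\ne j$ the group $V_iV_j$ contains exactly $|\operatorname{End}_Q(V)|+1$ minimal normal subgroups of $G$, so $W_iW_j$ contains the same number of minimal normal subgroups of $H$. This number is at least 3, whence $W_i\cong W_j$ as modules for $\bar Q=H/W$. The same count now gives $|\operatorname{End}_{\bar Q}(W_1)|=|\operatorname{End}_Q(V)|$. Thus $W_1$ has dimension $r$ over its endomorphism field.

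(ii) *The group $\bar Q$ acts faithfully on $W_1$.* Otherwise $C_H(W)/W$ is a nontrivial normal subgroup of $\bar Q$. It is not a $p$-group, because $Q$ has a normal subgroup of the same order and $O_p(Q)=1$. Hence $C_H(W)$ contains an element $y$ of prime order different from $p$. By coprimality
$$|C_H(y)|=|W|\,|C_{\bar Q}(yW)|.$$
Let $g\in G$ lie in the class corresponding to that of $y$, and let $x\ne1$ be its image in $Q$. Then $|C_G(g)|=|V^k|\,|C_Q(x)|$. But in any case $|C_G(g)|\le|C_{V^k}(x)|\,|C_Q(x)|$. So $x$ centralises $V$, a contradiction.

(iii) Let $F$ be a free group of rank $e$ mapping onto $H$, and let $F_0$ be the kernel of $F\to\bar Q$. There is an exact sequence
$$H^1(F,W_1)\to\operatorname{Hom}_{\bar Q}(F_0/F_0',W_1)\to H^2(\bar Q,W_1).$$
Take dimensions over $\operatorname{End}_{\bar Q}(W_1)$. The first term has dimension $(e-1)r$. The second has dimension at least $k$, since $F_0$ maps onto $W$. By (ii) and (C),
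$$k\le(e-1)r+\dim H^2(\bar Q,W_1)\le\Bigl(e+\frac{35}2\Bigr)r. \tag{2}$$
Together with (1) this gives $d<e+20$, as required.

(iv) Suppose from now on that $A=S^n$ with $S$ nonabelian and simple, and put $a=|A|$. We claim that
$$k>a^{d-3}. \tag{3}$$

Since $C_L(A)=1$, the group $\Gamma$ of (D) acts faithfully on $A$. Its image in $\operatorname{Out}A=\operatorname{Out}S\wr\operatorname{Sym}(n)$ centralises $L/A$, which is transitive on the $n$ simple factors. An element of this centraliser is determined by the factor to which it sends the first factor, together with the corresponding component in $\operatorname{Out}S$. Hence
$$|\Gamma|\le an|\operatorname{Out}S|\le a\log a\le a^2/2 .$$
As $L/A$ is a proper quotient of $G$, (D) gives $d(L)\le d-1$. Since $d(L_k)>d-1$, it also gives $k>a^{d-1}/(2|\Gamma|)$, and (3) follows.

(v) Let $A_1,\dots,A_k$ be the coordinate copies of $A$ in $G$, and put $B_i=A_i^*$. The $B_i$ are minimal normal subgroups of $H$. They are nonabelian, since their order $a$ is not a prime power. Put
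$$B=B_1\times\dots\times B_k,\qquad T=H/B .$$
The centraliser of a nonabelian minimal normal subgroup is the largest normal subgroup meeting it trivially. From $C_G(A_i)=\prod_{j\ne i}A_j$ we therefore obtain $C_H(B_i)=\prod_{j\ne i}B_j$. So conjugation gives embeddings
$$\varphi_i\colon T\to\operatorname{Out}B_i .$$
Our aim is to show that many of these embeddings are equivalent.

For each $i$ choose a simple direct factor $R_i$ of $B_i$ and an element $x_i\ne1$ of $R_i$. Let $N_i$ be the stabiliser of $R_i$ in $T$, and $U_i$ the stabiliser in $T$ of the $B_i$-class of $x_i$. Then $U_i\le N_i$, and $U_i$ contains the kernel of $N_i\to\operatorname{Out}R_i$. Hence by (E)
$$|N_i:U_i|\le|\operatorname{Out}R_i|,\qquad |T:U_i|\le\log a .$$

Let $K_i\subset A_i$ be the class of $G$ corresponding to the class $x_i^H$. Identifying $A_i$ with $A$, we regard $K_i$ as a class of $L$. There are at most $a$ possibilities for each of the following: the class $K_i$, the index $|T:U_i|$, and, by (E), the isomorphism type of $B_i$. By (3) there is a set $I$ of
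$$s>a^{d-6}$$
indices on which all three are constant. For $i\in I$ write
$$K_i=K,\qquad |T:U_i|=\mu,\qquad B_i\cong R^m,$$
with $R$ simple, and put $o=|\operatorname{Out}R|$. Then
$$mo\le\log a,\qquad |T|\le o^m\,m!\le(mo)^m. \tag{4}$$

(vi) *The subgroups $U_i$, $i\in I$, are conjugate in $T$.* Let $x\in K$, and let $\nu$ be the number of $A$-classes in $K$. The normal subset $\prod_{i\in I}K_i$ of $G$ has $(\nu|x^A|)^s$ elements. It contains the element with coordinate $x$ at each $i\in I$ and 1 elsewhere. Since $G$ is the product of $A^k$ and the diagonal copy of $L$, the class of this element has size $\nu|x^A|^s$. It thus occupies the proportion $\nu^{1-s}$ of the product.

Class sizes and products of classes are given by the table. Hence $\prod_{i\in I}x_i^H$ also contains a class that occupies the proportion $\nu^{1-s}$. Replacing each $x_i$, and with it $R_i$, $N_i$ and $U_i$, by a conjugate, we may take this to be the class of $\prod_{i\in I}x_i$. This class and the whole product have the respective sizes
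$$\Bigl|T:\bigcap_{i\in I}U_i\Bigr|\prod_{i\in I}|x_i^{B_i}|\qquad\text{and}\qquad\mu^s\prod_{i\in I}|x_i^{B_i}| .$$
Therefore
$$\Bigl|T:\bigcap_{i\in I}U_i\Bigr|=\nu\,(\mu/\nu)^s. \tag{5}$$

The left side is at least $\mu$, so $\mu\ge\nu$. If $\mu>\nu$, then $(\mu/\nu)^\nu\ge(1+1/\nu)^\nu\ge2$. Then (4) and (5) give
$$s\le\nu\log|T|\le(\log a)^3<a^3,$$
contrary to $s>a^{d-6}$. So $\mu=\nu$. By (5) the intersection of the $U_i$ has the same index as each of them. After the replacements just made, they are all equal to one subgroup $U$.

(vii) Fix isomorphisms $R_i\cong R$ for $i\in I$, and let $\psi_i\colon N_i\to\operatorname{Out}R$ be the resulting homomorphisms. *There are at most $a^4$ possibilities for the pair $(N_i,\psi_i)$.* To see this, put $t=\log o$ and $u=\log(mo)$, and use the inequality $z(z+1)\le2^{z+1}$, valid for $z\ge0$.

Since $|N_i:U|\le o$, the group $N_i$ is generated by $U$ and at most $t$ cosets of $U$. As $|T:U|\le mo$, the number of possibilities for $N_i$ is at most
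$$(mo)^t\le2^{u^2}\le2^{2mo}\le a^2 .$$
Any subgroup of $T$ embeds in $\operatorname{Out}R\wr\operatorname{Sym}(m)$, so by (E) it is generated by at most $mt+m$ elements. The number of its homomorphisms to $\operatorname{Out}R$ is thus at most
$$o^{m(t+1)}=2^{mt(t+1)}\le2^{2mo}\le a^2 .$$
This proves the claim. Consequently there is a set $I'\subset I$ of $k'>a^{d-10}$ indices on which $(N_i,\psi_i)$ is a fixed pair $(N,\psi)$.

(viii) Let $\tilde N$ be the preimage of $N$ in $H$, with right transversal $h_1,\dots,h_m$. For $i\in I'$ identify $B_i$ with $R^m$ by identifying $R_i^{h_l}$ with the $l$th copy of $R$, through conjugation by $h_l$.

Given $g\in H$, write $h_lg=n_lh_{l'}$ with $n_l\in\tilde N$. Then $g$ permutes the factors of $R^m$ by $l\mapsto l'$, and its components in $\operatorname{Out}R$ are the elements $\psi(n_lB)$. None of this depends on $i$. So the $\varphi_i$, $i\in I'$, become a single homomorphism $\varphi\colon T\to\operatorname{Out}(R^m)$.

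Let $M$ be the preimage of $\varphi(T)$ in $\operatorname{Aut}(R^m)$. Its unique minimal normal subgroup is $R^m$. The action of $H$ on the $B_i$, $i\in I'$, defines a homomorphism $H\to M_{k'}$. The image contains $(R^m)^{k'}$ and maps onto $\varphi(T)$, so the homomorphism is surjective. By (D), $k'\le a^e$. Hence $e>d-10$, and the proof of (a) is complete. $\square$

## 4. Examples

We now prove (b).

(i) Let $X$ be a finite group with an abelian normal subgroup $M$ and quotient $Q$. Write $X_\lambda$ and $Q_\lambda$ for the stabilisers of $\lambda\in\operatorname{Irr}M$. Consider the following condition.

> $(*)$ Each $\lambda$ has an extension $\tilde\lambda$ to $X_\lambda$, with $\widetilde{\lambda^g}=\tilde\lambda^g$ for all $g\in X$. Each $x\in Q$ has a preimage $\sigma(x)\in X$ such that $\tilde\lambda(\sigma(x))=1$ for every $\lambda$ fixed by $x$.

*If $(*)$ holds, then $X$ has the same character table as $M\rtimes Q$.*

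Indeed, by Clifford theory the irreducible characters of $X$ are the characters $\chi_{\lambda,\theta}$ induced from the characters $\tilde\lambda\theta$ of $X_\lambda$. Here $\lambda$ runs over representatives of the $Q$-orbits on $\operatorname{Irr}M$, and $\theta\in\operatorname{Irr}Q_\lambda$. For $v\in M$ the formula for an induced character and $(*)$ give
$$\chi_{\lambda,\theta}(v\sigma(x))=\sum_t\lambda^t(v)\,\theta^t(x),$$
where $t$ runs over those elements of a right transversal of $Q_\lambda$ in $Q$ for which $x$ fixes $\lambda^t$. The right side depends only on $Q$ and its action on $M$. The split extension also satisfies $(*)$. So the bijection $v\sigma(x)\mapsto vx$ carries the irreducible characters of $X$ to those of $M\rtimes Q$, and hence also carries classes to classes.

(ii) Index the standard basis of the real octonions as $e_w$, $w\in Y=\mathbb F_2^3$, so that $e_0=1$ and $e_we_{w'}=\pm e_{w+w'}$. Let $E$ be the group of automorphisms of the octonions that permute the sixteen elements $\pm e_w$. It maps onto $Q=\mathrm{GL}(Y)$, with kernel the irreducible module $V=\operatorname{Hom}(Y,\{\pm1\})$ [C].

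This extension does not split. In the usual Cayley–Dickson notation, the automorphism $i\mapsto i$, $j\mapsto ij$, $l\mapsto jl$ lies in $E$. Its fourth power fixes $i$ and $j$ and sends $l$ to $-l$, so it has order 8. On the other hand $V\rtimes Q$ embeds in $\mathrm{GL}_4(2)$, which has no element of order 8.

If the image of $g\in E$ in $Q$ fixes $w$, define the sign $\varepsilon_w(g)$ by
$$g(e_w)=\varepsilon_w(g)\,e_w .$$
Then $\varepsilon_w$ is a linear character of the stabiliser of $w$. It extends the character $w$ of $V$, and conjugation in $E$ permutes the $\varepsilon_w$ as it permutes the $w$.

Let $g\in E$ have image $x\in Q$. Since $g$ preserves multiplication, $w\mapsto\varepsilon_w(g)$ is a homomorphism on the fixed space of $x$, so it is the restriction of an element of $V$. Multiplying $g$ by this element, we obtain a preimage $\sigma(x)$ of $x$ with $\varepsilon_w(\sigma(x))=1$ for all $w$ fixed by $x$. This choice is borrowed from the "standard lifts" of lattice isometries in the theory of vertex operators [L].

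(iii) Put $k=3d-3$ and
$$G=V^k\rtimes Q,\qquad H=V^{k-1}\rtimes E,$$
where $E$ acts on $V^{k-1}$ through $Q$. Then $H$ has the abelian normal subgroup $M=V^{k-1}\times V$, with quotient $Q$. For a character $\lambda=(\rho,w)$ of $M$ define
$$\tilde\lambda(vg)=\rho(v)\,\varepsilon_w(g),$$
where $v\in V^{k-1}$ and $g\in E$ fixes $\lambda$. By (ii), condition $(*)$ holds. So $G$ and $H$ have the same character table.

(iv) For the module $V$ we have $r=3$ and $h=1$ [Be], and $d(Q)=2$. By (B),
$$d(G)=1+\lceil(3d-2)/3\rceil=d+1 .$$

The subgroup $V$ of $E$ is abelian, minimal normal and not complemented, so it lies in the Frattini subgroup $\Phi(E)$. It is normal in $H$, and therefore lies in $\Phi(H)$. Factoring it out and applying (B) again gives
$$d(H)=d(V^{k-1}\rtimes Q)=1+\lceil(3d-3)/3\rceil=d .$$
This proves (b). $\square$

For $d=2$ the two groups have order $86016$. In particular, the character table does not decide whether a group is generated by two elements.

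## 5. Consequences

If $G$ is solvable, then so is $H$, and only steps (i)–(iii) of §3 arise. The groups $Q$ and $\bar Q$ then have nontrivial normal $p'$-subgroups acting without nonzero fixed vectors, so the cohomology groups in (1) and (2) vanish. For $k\ge2$ we get $d=1+\lceil k/r\rceil\le e$. For $k=1$ we have $d=2\le e$, since $H$ is nonabelian. This recovers the equality $d(G)=d(H)$ for solvable groups.

The constant in the theorem does not depend on the order of the group, so the bound passes to inverse limits. Two profinite groups have *the same fusion rules* if there is a bijection between their continuous irreducible complex characters that preserves the multiplicities in all products. For a profinite group, $d$ denotes the least number of topological generators.

**Corollary.** *Let $G$ and $H$ be profinite groups with the same fusion rules. If $G$ is topologically finitely generated, then so is $H$, and $|d(G)-d(H)|\le19$.*

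Indeed, by Burnside's theorem on the powers of a faithful character, the sets $\operatorname{Irr}(G/N)$ with $N$ open and normal are exactly the nonempty finite sets of irreducible characters that are closed under taking constituents of products. So the finite continuous quotients of $G$ and $H$ correspond, and corresponding quotients have the same fusion rules. They then have the same character table, since the columns of the table are the homomorphisms from the character ring to $\mathbb C$. Finally, $d(G)$ is the supremum of the numbers $d(G/N)$, and the theorem applies.
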